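\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{extthm}{Extension Theorem for $(E,Q^\circ)$}
\newtheorem*{ml}{Main Lemma for $d$}
\numberwithin{equation}{section}

\title{Linear Sobolev Extension by Induction on Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n<p<\infty$, and let $E$ be any subset of $\R^n$. Fefferman, Israel and Luli proved that the traces on $E$ of functions in $L^{m,p}(\R^n)$ can be extended back to $\R^n$ by a linear operator whose norm is bounded in terms of $m$, $n$ and $p$. We give a short, self-contained proof. Products of partitions of unity reduce the theorem to a lemma about vector-valued functions on a finite tree, and the lemma follows by induction on the dimension of the target space. We also recover their formula for the trace seminorm on a finite set.
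\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a function is known only through its values on a set $E\subset\R^n$, about which nothing is assumed. Is there a linear rule that extends those values to a function about as smooth as the original one? When $E$ is finite, how many linear measurements of the data reveal how smooth an extension can be?

Questions of this kind go back to Whitney \cite{W}. They were settled for $C^m$ by Fefferman (see \cite{F1,F2,F3}), and for Sobolev spaces with $p>n$ by Fefferman, Israel and Luli \cite{FIL}. The purpose of this paper is to give a simpler proof in the Sobolev case.

Fix integers $m,n\ge1$ and an exponent $n<p<\infty$. Let $\X=L^{m,p}(\R^n)$ be the space of real functions whose weak derivatives of order $m$ belong to $L^p$, and put
$$\|F\|_\X=\max_{|\alpha|=m}\|\partial^\alpha F\|_{L^p(\R^n)}.$$
We identify each $F\in\X$ with its $C^{m-1}$ representative. The trace space $\X(E)=\{F|_E:F\in\X\}$ carries the seminorm
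$$\|f\|_{\X(E)}=\inf\{\|F\|_\X: F\in\X,\ F|_E=f\}.$$
The letters $c,C$ stand for positive constants determined by $m,n,p$. Our goal is the main theorem of \cite{FIL}.

\begin{thm}[{\cite[Theorem 1]{FIL}}]\label{thm1}
For every set $E\subset\R^n$ there is a linear map $T:\X(E)\to\X$ such that each $f\in\X(E)$ satisfies
$$(Tf)|_E=f\qquad\text{and}\qquad\|Tf\|_\X\le C\|f\|_{\X(E)}.$$
\end{thm}

From it we deduce the second theorem of that paper.

\begin{thm}[{\cite[Theorem 2]{FIL}}]\label{thm2}
If $E\subset\R^n$ has $N<\infty$ points, then there are $L\le CN$ linear functionals $\xi_1,\dots,\xi_L$ on $\X(E)$ with
$$c\sum_{i=1}^L|\xi_i(f)|^p\le\|f\|_{\X(E)}^p\le C\sum_{i=1}^L|\xi_i(f)|^p\qquad(f\in\X(E)).$$
\end{thm}

For finite $E$, Theorem 3 of \cite{FIL} adds that $T$ and the $\xi_i$ can be given a sparse structure, called assisted bounded depth. We do not reprove that supplement.

The proof in \cite{FIL} is an induction over ``labels,'' which are sets of multi-indices. Each step makes a Calder\'on--Zygmund decomposition, solves a local problem on every cube, and patches the solutions together. The central difficulty is to choose polynomials on neighboring cubes consistently. It is overcome by means of adapted polynomial bases, a reduction to monotonic labels, and paths leading to ``keystone'' cubes.

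Our proof is arranged so that the choices made on two neighboring cubes of the same size never have to be compared. It has four steps, the first three of which concern finite $E$.

\smallskip
\underline{STEP 1:} We take a fixed smooth partition of unity at each of a geometric sequence of scales, and multiply these partitions together. The terms of the product are indexed by \emph{chains} of cubes, one cube from each scale, and the chains form a tree. We attach a polynomial to each chain, not to each cube. The Sobolev seminorm of the resulting function is controlled by the differences between the polynomial of a chain and that of its parent.

\smallskip
\underline{STEP 2:} Since $p>n$, the norms that measure those differences can be made to grow geometrically along the tree. The functions that vanish on $E$ are modeled by requiring each polynomial to lie in a prescribed subspace.

\smallskip
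\underline{STEP 3:} On any such tree, we construct a bounded projection onto the functions that obey the constraints. If one of them is nearly constant and nonzero, we pass to the quotient by it, which lowers the dimension of the target space. Where there is no such function, a Hardy inequality holds, and the Hahn--Banach theorem supplies the projection. This step uses nothing about polynomials or about $\R^n$.

\smallskip
\underline{STEP 4:} A weak limit takes us from finite sets to arbitrary sets.

\smallskip
No result of \cite{FIL} is used. Beyond basic functional analysis, Theorem \ref{thm1} needs only Morrey's inequality and the Hardy--Littlewood maximal theorem. Theorem \ref{thm2} also needs the Whitney decomposition.

We turn to earlier work and to the sources of the ideas. Before \cite{FIL}, Theorem \ref{thm1} was known for $m=1$ by Shvartsman \cite{S1} and for $m=n=2$ by Israel \cite{I}; another approach to the latter case is in \cite{S2}. The later treatments of general $m,n$ known to us, \cite{FIL2} and \cite{D}, keep the induction over labels. For $C^{m-1,1}$, Carruth, Frei-Pearson, Israel and Klartag \cite{CFIK,CFI} replaced labels by a coordinate-free notion of complexity, within a Calder\'on--Zygmund scheme.

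Extension problems on weighted trees, and their relation to $L^{2,p}(\R^2)$ for $1<p<2$, were studied by Fefferman and Klartag \cite{FK} and by Carruth and Israel \cite{CI}. That planar problem was recently solved by Yang, Yuan and Zhao \cite{YYZ}, whose paper is the closest to ours in method. \emph{The device of unfolding multiscale partitions of unity into a tree of sequences, as in Step 1, appears in \cite{YYZ}.} There it is based on the refinement identity for cubic splines. It is followed by a classification of planar point configurations and an extension theorem for scalar functions on trees; the obstacles to treating larger $m$ or $n$ in that way are described in \cite[Remark 1.7]{YYZ}. What we add is the geometric growth of Step 2 and the vector-valued lemma of Step 3, which together handle all $m$ and $n$ when $p>n$.

Step 3 has antecedents too. Correcting an extension by multiples of functions that vanish on $E$ is a key idea of \cite{F1,FIL}, and our terminal vertices are the analogue on a tree of the keystone cubes of \cite{I,FIL}. Induction on dimension is familiar from work on Lipschitz selection of affine subspaces; see Brudnyi and Shvartsman \cite{BS}. The maximal function argument of Section \ref{sec_porous} is the standard one for sparse families of cubes. Step 4 is a variant of the Banach limit argument in \cite{FIL}. The deduction of Theorem \ref{thm2} is close to Shvartsman's description of Sobolev jets by sparse graphs \cite{S3}.

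\section{Notation and Preliminaries}

\subsection{Notation}

A constant is \emph{universal} if it depends only on $m,n,p$. For nonnegative quantities, $a\lesssim b$ means $a\le Cb$ with $C$ universal, and $a\simeq b$ means $a\lesssim b\lesssim a$.

Except in Section \ref{sec_formula}, distances in $\R^n$ are measured in the norm $|x|=\max_i|x_i|$, and a \emph{cube} is an open set $Q=\{x:|x-x_Q|<\delta_Q\}$. We call $x_Q$ its center and $\delta_Q$ its radius. We write $|Q|$ for its volume, $aQ$ for the concentric cube of radius $a\delta_Q$, and $\langle h\rangle_Q$ for the average of $h$ over $Q$.

Let $\cP$ be the space of polynomials of degree at most $m-1$, and let $D=\dim\cP$. The Taylor polynomial of $F\in\X$ at $y$ is denoted $J_yF\in\cP$, and $|\nabla^mF|=\max_{|\alpha|=m}|\partial^\alpha F|$. A norm is \emph{Euclidean} if it comes from an inner product. To each cube $Q$ we attach a Euclidean norm on $\cP$ and a seminorm on smooth functions:
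$$|P|_Q=\delta_Q^{-m}\langle P^2\rangle_Q^{1/2},\qquad
\|h\|_Q=\sum_{|\alpha|\le m}\frac{\delta_Q^{|\alpha|}}{\alpha!}\sup_Q|\partial^\alpha h|.$$
By the Leibniz rule,
\begin{equation}\label{submult}
\|h_1h_2\|_Q\le\|h_1\|_Q\,\|h_2\|_Q .
\end{equation}

\subsection{Preliminaries}

Rescaling and the equivalence of norms on $\cP$ give
\begin{equation}\label{poly1}
\|P\|_Q\simeq\sup_Q|P|\simeq\delta_Q^m|P|_Q,\qquad
\sup_{aQ}|P|\lesssim a^{m-1}\sup_Q|P|\qquad(P\in\cP,\ a\ge1).
\end{equation}
If $Q$ meets $Q'$ and $\delta_{Q'}=a\delta_Q$ with $a\ge1$, then $Q\subset3Q'$ and $Q'\subset3aQ$. Hence
\begin{equation}\label{poly2}
c_0\,a\,|P|_{Q'}\le|P|_Q\le Ca^m|P|_{Q'}\qquad(P\in\cP),
\end{equation}
where $c_0>0$ and $C$ are universal, and in particular independent of $a$.

Fix $r=(n+p)/2$, so that $n<r<p$. For $F\in\X$ put
$$g_F(Q)=\bigl\langle|\nabla^mF|^r\bigr\rangle_Q^{1/r}.$$
Then
\begin{equation}\label{morrey}
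|\partial^\alpha(F-J_yF)(x)|\lesssim\delta_Q^{m-|\alpha|}g_F(Q)\qquad(x,y\in Q,\ |\alpha|\le m-1).
\end{equation}
For $|\alpha|=m-1$ this is Morrey's inequality on a cube. The other cases follow by integrating along the segment from $y$ to $x$.

The maximal function $\cM h(x)=\sup_{Q\ni x}\langle|h|\rangle_Q$ satisfies $\|\cM h\|_{L^q}\le C(n,q)\|h\|_{L^q}$ for $1<q<\infty$; see \cite[Chapter I]{St}.

Finally, the Hahn--Banach theorem, applied to each coordinate in an orthonormal basis, yields the following.

\begin{itemize}
\item[\textbf{(HB)}] Let $s$ be a seminorm on a real vector space, and let $K$ be a Euclidean space of dimension at most $d$. A linear map $h$ from a subspace into $K$ with $|h(\cdot)|\le s(\cdot)$ extends to a linear map from the whole space into $K$ with $|h(\cdot)|\le\sqrt d\,s(\cdot)$.
\end{itemize}

\section{Plan for the Proof}\label{sec_plan}

Most of our work goes into the following statement about finite sets.

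\begin{extthm}
Let $Q^\circ$ be a cube centered at the origin, and let $E\subset\frac14Q^\circ$ satisfy $2\le\#E<\infty$. There is a linear map $T:\X(E)\to\X$ such that, whenever $F\in\X$ and $f=F|_E$, we have $(Tf)|_E=f$ and
\begin{equation}\label{goal}
\|Tf\|_\X\lesssim\|F\|_\X+|Q^\circ|^{1/p}|J_0F|_{Q^\circ}.
\end{equation}
\end{extthm}

The last term in \eqref{goal} will disappear when we let $Q^\circ$ grow, in Section \ref{sec_limit}. In Sections \ref{sec_chains}--\ref{sec_op} we derive the Extension Theorem from a lemma about trees, which we now formulate.

\subsection{Functions on Trees}

Let $\cT$ be a finite tree with root $o$. We write $v^+$ for the parent of a vertex $v\neq o$, and $k(v)$ for the number of edges between $o$ and $v$. The subtree formed by $v$ and all its descendants is denoted $\cT_v$. For a scalar- or vector-valued function $u$ on $\cT$, the \emph{increments} of $u$ are
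$$\Delta u(v)=u(v)-u(v^+),\qquad\text{with the convention } u(o^+)=0 .$$
The increments may be prescribed arbitrarily, and they determine $u$. For scalar $a$ we have the product rule
\begin{equation}\label{product}
\Delta(au)(v)=\Delta a(v)\,u(v)+a(v^+)\,\Delta u(v).
\end{equation}

\subsection{The Main Lemma}

\begin{ml}
Let $V$ be a real vector space of dimension $d$, let $M\geq1$, and let $\cT$ be a finite rooted tree in which no vertex has more than $M$ children. Suppose each vertex $v$ is given a linear subspace $K_v\subset V$ and a Euclidean norm $|\cdot|_v$ on $V$, and that
\begin{equation}\label{growth}
2^{d+1}|P|_{v^+}\le|P|_v\le M|P|_{v^+}\qquad(P\in V,\ v\ne o).
\end{equation}
Equip the space $V^\cT$ of all functions $u:\cT\to V$ with the norm
$$\|u\|=\Bigl(\sum_{v\in\cT}|\Delta u(v)|_v^p\Bigr)^{1/p}.$$
Then there is a linear projection $\Pi$ of $V^\cT$ onto
$$Y=\{u\in V^\cT:u(v)\in K_v\text{ for all }v\}$$
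whose norm is at most a constant $C(d,M)$.
\end{ml}

We argue by induction on $d$. The \underline{Base Case} $d=0$ is trivial.

\section{The Induction Step}

Let $d\ge1$, and assume the Main Lemma for $d-1$, with every value of $M$. Let data as in the Main Lemma for $d$ be given. We measure the variation of $u$ below a vertex $v$ by the seminorm
$$[u]_v=\Bigl(\sum_{w\in\cT_v\setminus\{v\}}|\Delta u(w)|_w^p\Bigr)^{1/p},$$
and we call $v$ \emph{free} if some $\varphi\in Y$ satisfies $[\varphi]_v<|\varphi(v)|_v$.

\subsection{Removing a Direction}

\begin{lem}\label{lem_free}
The conclusion of the Main Lemma for $d$ holds if the root is free.
\end{lem}

\begin{proof}
Choose $\varphi\in Y$ with $|\varphi(o)|_o=1$ and $[\varphi]_o\le1$. In particular $|\Delta\varphi(v)|_v\le1$ for $v\ne o$. Choose a linear functional $\ell$ on $V$ with $\ell(\varphi(o))=1$ and $|\ell(P)|\le|P|_o$. Since $2^{d+1}\ge4$, condition \eqref{growth} gives
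\begin{equation}\label{ell}
|\ell(P)|\le4^{-k(v)}|P|_v\qquad(P\in V,\ v\in\cT).
\end{equation}
Summing increments along the path from $o$ to $v$, we find that
\begin{equation}\label{ell2}
\ell(\varphi(v))\ge1-\sum_{j\ge1}4^{-j}=\frac23,\qquad
|\ell(u(v))|\le\frac43\|u\|\quad(u\in V^\cT).
\end{equation}

\emph{A problem in dimension $d-1$.} Let $V'=\ker\ell$ and $K'_v=K_v\cap V'$. By \eqref{ell2}, $V=V'\oplus\R\varphi(v)$ for every $v$. Therefore
$$|P|'_v=\min_{t\in\R}|P+t\varphi(v)|_v$$
is a Euclidean norm on $V'$. The minimum is attained at a number $t_v(P)$ that depends linearly on $P$. Applying \eqref{ell} to $P+t_v(P)\varphi(v)$ and using \eqref{ell2}, we get
\begin{equation}\label{tv}
|t_v(P)|\le\tfrac32\,4^{-k(v)}|P|'_v\qquad(P\in V').
\end{equation}
For $v\ne o$ and $P\in V'$, it follows from \eqref{growth}, \eqref{tv} and $|\Delta\varphi(v)|_v\le1$ that
\begin{align*}
2^{d+1}|P|'_{v^+}&\le|P+t_v(P)\varphi(v^+)|_v\le|P|'_v+|t_v(P)|\le2|P|'_v,\\
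|P|'_v&\le|P+t_{v^+}(P)\varphi(v)|_v\le M|P|'_{v^+}+|t_{v^+}(P)|\le(M+2)|P|'_{v^+}.
\end{align*}
So the primed data satisfy the hypotheses of the Main Lemma for $d-1$, with $M+2$ in place of $M$. Let $\|\cdot\|'$, $Y'$ and $\Pi'$ be the corresponding norm, subspace and projection.

\emph{Passing to $V'$.} For $u\in V^\cT$ define $\pi u\in(V')^\cT$ by
$$\pi u=u-a\varphi,\qquad a(v)=\ell(u(v))/\ell(\varphi(v)).$$
Because $\varphi\in Y$, we have
\begin{equation}\label{iff}
u\in Y\iff\pi u\in Y'.
\end{equation}
By \eqref{ell2}, $|a|\le2\|u\|$ everywhere. By \eqref{product}, the vector $\Delta(\pi u)(v)$ differs from $\Delta u(v)-a(v^+)\Delta\varphi(v)$ by a multiple of $\varphi(v)$. Since $a(o^+)=0$, this gives
$$\|\pi u\|'\le\|u\|+2\|u\|\,[\varphi]_o\le3\|u\|.$$

\emph{Returning to $V$.} For $u'\in(V')^\cT$ define $\lambda u'\in V^\cT$ by
$$\lambda u'=u'+b\varphi,\qquad\text{where }\ \Delta b(v)=t_v(\Delta u'(v)).$$
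The map $\lambda$ is linear and $\pi\lambda u'=u'$. Summing \eqref{tv} along paths gives $|b|\le2\|u'\|'$. By \eqref{product},
$$\Delta(\lambda u')(v)=\bigl\{\Delta u'(v)+t_v(\Delta u'(v))\,\varphi(v)\bigr\}+b(v^+)\Delta\varphi(v).$$
The $|\cdot|_v$-norm of the term in braces equals $|\Delta u'(v)|'_v$. Hence $\|\lambda u'\|\le3\|u'\|'$.

Now put
$$\Pi=I-\lambda(I-\Pi')\pi .$$
Then $\pi\Pi u=\Pi'\pi u\in Y'$, so $\Pi u\in Y$ by \eqref{iff}. If $u\in Y$, then $\pi u\in Y'$, so $\Pi u=u$. Finally, $\|\Pi\|\le1+9\bigl(1+C(d-1,M+2)\bigr)$.
\end{proof}

\subsection{Stopping at Free Vertices}

We may now assume that the root is not free. Let $U$ be the set of vertices that are not free and have no free ancestor.

\begin{lem}\label{lem_hardy}
There is a linear map $H:V^\cT\to Y$, of norm at most $4\sqrt d\,(1+M^2)$, such that $H\varphi=\varphi$ on $U$ for every $\varphi\in Y$.
\end{lem}

\begin{proof}
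Call a vertex of $U$ \emph{terminal} if it has no child in $U$. For $w\in U$ put
$$e_w(u)=\begin{cases}|\Delta u(w)|_w+[u]_w&\text{if $w$ is terminal},\\ |\Delta u(w)|_w&\text{otherwise.}\end{cases}$$
No terminal vertex is an ancestor of another, so their subtrees are disjoint. Thus $\sum_{w\in U}e_w(u)^p\le2^p\|u\|^p$.

For each $v\in U$ choose a descending path $\Gamma_v\subset U$ from $v$ to a terminal vertex, endpoints included, and define the seminorm
$$s_v(u)=\sum_{w\in\Gamma_v}2^{k(v)-k(w)}e_w(u).$$
We apply H\"older's inequality, and then use that a vertex has at most one ancestor in each generation:
\begin{equation}\label{hardy}
\sum_{v\in U}s_v(u)^p\le2^{p-1}\sum_{w\in U}e_w(u)^p\sum_{v:\,w\in\Gamma_v}2^{k(v)-k(w)}\le4^p\|u\|^p.
\end{equation}

Let $\varphi\in Y$, and let $\kappa$ be the terminal vertex of $\Gamma_v$. Then
$$\varphi(v)=\varphi(\kappa)-\sum_{w\in\Gamma_v\setminus\{v\}}\Delta\varphi(w),$$
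and $|\varphi(\kappa)|_\kappa\le[\varphi]_\kappa$ because $\kappa$ is not free. By \eqref{growth}, $|\cdot|_v\le2^{k(v)-k(w)}|\cdot|_w$ for $w\in\Gamma_v$. Therefore $|\varphi(v)|_v\le s_v(\varphi)$.

By \textbf{(HB)}, the map $\varphi\mapsto\varphi(v)$ extends from $Y$ to a linear map $h_v:V^\cT\to K_v$ with $|h_v(u)|_v\le\sqrt d\,s_v(u)$. Define $Hu(v)=h_v(u)$ for $v\in U$, and $Hu(v)=0$ otherwise. Then $Hu\in Y$, and $H\varphi=\varphi$ on $U$ for $\varphi\in Y$. We have $|\Delta Hu(v)|_v\le|Hu(v)|_v+M|Hu(v^+)|_{v^+}$, the last term being absent at the root, and each vertex has at most $M$ children. Hence
$$\|Hu\|\le(1+M^2)\Bigl(\sum_{v\in U}|h_v(u)|_v^p\Bigr)^{1/p},$$
and \eqref{hardy} finishes the proof.
\end{proof}

We can now complete the induction. The set $\cT\setminus U$ is a disjoint union of subtrees $\cT_z$, where each $z$ is free and $z^+\in U$. Regard $\cT_z$ as a tree in its own right. Its root is free, so Lemma \ref{lem_free} provides a projection $\Pi_z$ for it. Extending a function on $\cT_z$ by zero preserves its increments on $\cT_z$ and creates no others.

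Given $u\in V^\cT$, put $\bar u=u-Hu$, and let $u_z$ be the restriction of $\bar u-\bar u(z^+)$ to $\cT_z$. The increments of $u_z$ are those of $\bar u$, so $\sum_z\|u_z\|^p\le\|\bar u\|^p$. Define
$$\Pi u=Hu+\sum_z\Pi_zu_z,$$
where each $\Pi_zu_z$ is extended by zero. Then $\Pi$ is a linear map into $Y$. Since $\|\sum_z\Pi_zu_z\|^p=\sum_z\|\Pi_zu_z\|^p$, its norm is bounded in terms of $d$ and $M$. If $u\in Y$, then $\bar u$ belongs to $Y$ and vanishes on $U$. In that case $\Pi_zu_z=u_z=\bar u|_{\cT_z}$, and so $\Pi u=Hu+\bar u=u$. The Main Lemma is proved for all $d$. \qed

\section{The Tree of Chains}\label{sec_chains}

Until the end of Section \ref{sec_op}, we fix $E$ and $Q^\circ$ as in the Extension Theorem. Put $\eta=\frac12\,4^{-n}$. Since $p>n$, we can choose a universal constant $A\ge2$ such that
\begin{equation}\label{A}
c_0\,\eta^{1/p}A^{1-n/p}\ge2^{D+1},
\end{equation}
with $c_0$ as in \eqref{poly2}.

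\subsection{A Partition of Unity}

For $j\ge0$ let $\delta_j=A^{-j}\delta_{Q^\circ}$, and let $\cQ_j$ consist of the cubes of radius $\delta_j$ with centers in $\delta_j\Z^n$. Note that
\begin{equation}\label{four}
\text{a cube of radius at most $\delta_j$ meets at most $4^n$ cubes of $\cQ_j$.}
\end{equation}
By mollifying the indicator function of $[-\frac12,\frac12)^n$ we obtain a smooth $\theta\ge0$, compactly supported in $(-1,1)^n$ and equal to $1$ for $|x|\le\frac14$, whose integer translates sum to $1$. Put $\theta_Q(x)=\theta((x-x_Q)/\delta_Q)$. Then $\sum_{Q\in\cQ_j}\theta_Q=1$ for each $j$, and $\theta_{Q^\circ}=1$ on $E$.

A \emph{chain} is a sequence $\gamma=(Q_0,\dots,Q_k)$ with $k\geq 0$, $Q_0=Q^\circ$ and $Q_j\in\cQ_j$, such that
$$Q_j\cap Q_{j+1}\ne\emptyset\quad\text{and}\quad\#(E\cap Q_j)\ge2\qquad\text{for }0\le j<k.$$
We write
$$Q_\gamma=Q_k,\qquad\theta_\gamma=\theta_{Q_0}\theta_{Q_1}\cdots\theta_{Q_k}.$$
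Thus $\theta_\gamma$ is supported in $Q_\gamma$. Many chains may end in the same cube.

The chains form a tree $\cT$ with root $o=(Q^\circ)$, in which $\gamma^+$ is obtained from $\gamma$ by deleting its last cube. Each chain has at most $(2A+3)^n$ children, and $\cT$ is finite because $E$ is. A chain $\gamma$ is a leaf exactly when $\#(E\cap Q_\gamma)\le1$.

If $\gamma$ is not a leaf, then $\theta_\gamma$ is the sum of the $\theta_{\gamma'}$ over the children $\gamma'$ of $\gamma$. Hence every $\theta_\gamma$ is the sum of the $\theta_{\gamma'}$ over the leaves $\gamma'$ in $\cT_\gamma$. In particular,
\begin{equation}\label{pou}
\sum_{\gamma\text{ leaf}}\theta_\gamma=\theta_{o}=\theta_{Q^\circ}.
\end{equation}
To each $u:\cT\to\cP$ we associate the smooth, compactly supported function
\begin{equation}\label{synth}
\Theta u=\sum_{\gamma\text{ leaf}}\theta_\gamma\,u(\gamma)=\sum_{\gamma\in\cT}\theta_\gamma\,\Delta u(\gamma).
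\end{equation}
The second expression is obtained from the first by writing $u(\gamma)$ as a sum of increments.

\subsection{Weights and Norms}

Define positive weights recursively by
$$\mu_o=\|\theta_o\|_{Q^\circ},\qquad\mu_\gamma=\|\theta_\gamma\|_{Q_\gamma}+\eta\,\mu_{\gamma^+}\quad(\gamma\ne o).$$
Note that $\mu_o\simeq1$. The term $\eta\mu_{\gamma^+}$ keeps the weights from decreasing too quickly.

\begin{lem}\label{lem_weights}
\textup{(a)} For each chain $\gamma\ne o$, we have $\eta\mu_{\gamma^+}\le\mu_\gamma\le C\mu_{\gamma^+}$.

\textup{(b)} For each cube $Q$, we have $\sum_{\gamma:\,Q_\gamma=Q}\mu_\gamma\le C$.
\end{lem}

\begin{proof}
The function $\theta_{\gamma^+}$ is supported in $Q_{\gamma^+}$, whose radius exceeds that of $Q_\gamma$. So \eqref{submult} gives
$$\|\theta_\gamma\|_{Q_\gamma}\lesssim\|\theta_{\gamma^+}\|_{Q_\gamma}\le\|\theta_{\gamma^+}\|_{Q_{\gamma^+}}\le\mu_{\gamma^+},$$
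and (a) follows.

For (b), let $Q\in\cQ_k$ and $j\le k$. Each $Q'\in\cQ_j$ satisfies $\|\theta_{Q'}\|_Q\le\theta_{Q'}(x_Q)+CA^{j-k}$, and the left side vanishes unless $Q'$ meets $Q$. The numbers $\theta_{Q'}(x_Q)$ sum to $1$. Hence, by \eqref{submult} and \eqref{four},
$$\sum_{\gamma:\,Q_\gamma=Q}\|\theta_\gamma\|_Q\le\prod_{j=0}^k\ \sum_{Q'\in\cQ_j}\|\theta_{Q'}\|_Q\le\prod_{j=0}^k\bigl(1+4^nCA^{j-k}\bigr)\le C_1$$
for a universal constant $C_1$. Let $W_k$ be the largest of the sums in (b) with $Q\in\cQ_k$. For $k\geq1$, a chain ending in $Q$ is determined by its parent, and the parent ends in one of at most $4^n$ cubes. Thus $W_0\le C_1$ and $W_k\le C_1+4^n\eta W_{k-1}=C_1+\frac12W_{k-1}$. It follows that $W_k\le2C_1$.
\end{proof}

We give each chain the Euclidean norm
\begin{equation}\label{norms}
|P|_\gamma=\bigl(\mu_\gamma|Q_\gamma|\bigr)^{1/p}|P|_{Q_\gamma}\qquad(P\in\cP).
\end{equation}
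By Lemma \ref{lem_weights}(a) and \eqref{poly2},
$$(\eta A^{-n})^{1/p}c_0A\,|P|_{\gamma^+}\le|P|_\gamma\le C|P|_{\gamma^+}.$$
In view of \eqref{A}, the tree $\cT$ and these norms satisfy the hypotheses of the Main Lemma, with $V=\cP$, $d=D$ and a universal $M$. The subspaces $K_\gamma$ will be chosen in Section \ref{sec_op}.

\section{Estimates for Porous Cubes}\label{sec_porous}

By \eqref{poly1}, there is a universal $\epsilon\in(0,\frac14]$ such that, for every cube $Q$,
\begin{equation}\label{markov}
|P(x)-P(y)|\le\tfrac12\sup_Q|P|\qquad(P\in\cP;\ x,y\in Q;\ |x-y|\le2\epsilon\delta_Q).
\end{equation}
Call $Q$ \emph{porous} if $Q\setminus E$ contains a cube of radius $\epsilon\delta_Q$. The cube $Q^\circ$ is porous, and so is every cube that contains at most one point of $E$.

Let $\cS$ be the set of chains whose last or next-to-last cube is porous. It contains the root and all the leaves. Write $Q^*=3AQ$, so that $Q_{\gamma^+}\subset Q_\gamma^*$ for $\gamma\neq o$.

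\begin{lem}\label{lem_sparse}
For all $F\in\X$ and all numbers $a_\gamma\ge0$,
\begin{align}
\sum_{\gamma\in\cS}\mu_\gamma|Q_\gamma|\,g_F(Q_\gamma^*)^p&\lesssim\|F\|_\X^p,\label{sp1}\\
\Bigl\|\sum_{\gamma\in\cS}\mu_\gamma a_\gamma\one_{Q_\gamma}\Bigr\|_{L^p}^p&\lesssim\sum_{\gamma\in\cS}\mu_\gamma|Q_\gamma|\,a_\gamma^p.\label{sp2}
\end{align}
\end{lem}

\begin{proof}
Let $Q$ belong to the set of cubes $\{Q_\gamma:\gamma\in\cS\}$. Then $Q^*\setminus E$ contains a cube of radius $\epsilon\delta_Q$. Let $B_Q$ be the concentric cube of half that radius. Since $Q^*$ meets $E$,
$$\tfrac12\epsilon\,\delta_Q\le\dist(x,E)\le6A\,\delta_Q\qquad(x\in B_Q).$$
So the cubes $Q$ for which $B_Q$ contains a given point $x$ come from boundedly many of the families $\cQ_j$. Each family contributes boundedly many, because $x\in Q^*$. Thus the $B_Q$ have bounded overlap.

Let $h\ge0$, and let $q$ be either $p/r$ or the exponent $p'$ dual to $p$. We have $|Q|\simeq|B_Q|$, and $\langle h\rangle_{Q^*}\le\cM h$ on $B_Q$. By Lemma \ref{lem_weights}(b) and the maximal theorem,
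\begin{equation}\label{carleson}
\sum_{\gamma\in\cS}\mu_\gamma|Q_\gamma|\,\langle h\rangle_{Q_\gamma^*}^q\lesssim\sum_Q\int_{B_Q}(\cM h)^q\lesssim\int_{\R^n}h^q.
\end{equation}
Taking $h=|\nabla^mF|^r$ and $q=p/r$ gives \eqref{sp1}. Taking $q=p'$ and using H\"older's inequality, we get
$$\int h\sum_{\gamma\in\cS}\mu_\gamma a_\gamma\one_{Q_\gamma}
\lesssim\sum_{\gamma\in\cS}\mu_\gamma|Q_\gamma|\,a_\gamma\langle h\rangle_{Q_\gamma^*}
\lesssim\Bigl(\sum_{\gamma\in\cS}\mu_\gamma|Q_\gamma|\,a_\gamma^p\Bigr)^{1/p}\|h\|_{L^{p'}}.$$
This gives \eqref{sp2} by duality.
\end{proof}

\section{The Extension Operator}\label{sec_op}

\subsection{Local Polynomials}

For each cube $Q$ we define a linear map $h\mapsto\Lambda_Qh\in\cP$ on functions $h:\R^n\to\R$. It uses only the values of $h$ on $E\cap Q$.
\begin{itemize}
\item Suppose $Q$ is not porous. Every point of $Q$ is then within $2\epsilon\delta_Q$ of $E\cap Q$, so \eqref{markov} gives $\sup_Q|P|\le2\max_{E\cap Q}|P|$ for $P\in\cP$. Use \textbf{(HB)} to extend the map $P|_{E\cap Q}\mapsto P$ to all of $\ell^\infty(E\cap Q)$, and call the result $\Lambda_Q$. Then $\Lambda_QP=P$ for $P\in\cP$.
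\item If $E\cap Q=\{x\}$, let $\Lambda_Qh$ be the constant polynomial $h(x)$.
\item In all other cases, let $\Lambda_Q=0$.
\end{itemize}
In each case,
\begin{equation}\label{Lambda}
\Lambda_Q\Lambda_Qh=\Lambda_Qh\qquad\text{and}\qquad\delta_Q^m|\Lambda_Qh|_Q\lesssim\sup_Q|h|.
\end{equation}

Put $K_\gamma=\{P\in\cP:\Lambda_{Q_\gamma}P=0\}$. Let $\|\cdot\|$, $Y$ and $\Pi$ be as in the Main Lemma, for these subspaces and the norms \eqref{norms}. The norm of $\Pi$ is at most a universal constant. Since $K_\gamma=\{0\}$ when $Q_\gamma$ is not porous,
\begin{equation}\label{support}
\Delta\varphi(\gamma)=0\qquad(\varphi\in Y,\ \gamma\notin\cS).
\end{equation}

For $F\in\X$ define $u_F:\cT\to\cP$ by
$$u_F(\gamma)=J_{x_Q}F+\Lambda_Q(F-J_{x_Q}F),\qquad\text{where }Q=Q_\gamma .$$
This depends linearly on $F$, and $u_F(o)=J_0F$ because $\Lambda_{Q^\circ}=0$. By \eqref{Lambda} and \eqref{morrey},
\begin{equation}\label{uF}
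\Lambda_Q\,u_F(\gamma)=\Lambda_QF\qquad\text{and}\qquad|u_F(\gamma)-J_{x_Q}F|_Q\lesssim g_F(Q).
\end{equation}
Let $\tilde u_F$ be the function whose increments equal those of $u_F$ on $\cS$ and vanish off $\cS$. Denote the right-hand side of \eqref{goal} by $\mathcal E(F)$.

\begin{lem}\label{lem_est}
For $\varphi\in Y$ and $F\in\X$, we have
$$\textup{(a)}\ \ \|\Theta\varphi\|_\X\lesssim\|\varphi\|;\qquad
\textup{(b)}\ \ \|\tilde u_F\|\lesssim\mathcal E(F);\qquad
\textup{(c)}\ \ \|\Theta u_F\|_\X\lesssim\mathcal E(F).$$
\end{lem}

\begin{proof}
(a) Since $\|\theta_\gamma\|_{Q_\gamma}\le\mu_\gamma$, it follows from \eqref{submult} and \eqref{poly1} that
\begin{equation}\label{bump}
|\nabla^m(\theta_\gamma P)|\lesssim\mu_\gamma|P|_{Q_\gamma}\one_{Q_\gamma}\qquad(P\in\cP).
\end{equation}
By \eqref{synth} and \eqref{support}, $\Theta\varphi=\sum_{\gamma\in\cS}\theta_\gamma\Delta\varphi(\gamma)$. Apply \eqref{bump}, and then \eqref{sp2} with $a_\gamma=|\Delta\varphi(\gamma)|_{Q_\gamma}$. The right-hand side of \eqref{sp2} is then $\|\varphi\|^p$.

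(b) Let $\gamma\ne o$, $Q=Q_\gamma$ and $Q'=Q_{\gamma^+}$. By \eqref{morrey} on the cube $Q^*\supset Q\cup Q'$, we have $|J_{x_Q}F-J_{x_{Q'}}F|_Q\lesssim g_F(Q^*)$. Combining this with \eqref{poly2}, and with \eqref{uF} for $\gamma$ and for $\gamma^+$, we obtain
$$|\Delta u_F(\gamma)|_Q\lesssim g_F(Q)+g_F(Q')+g_F(Q^*)\lesssim g_F(Q^*).$$
By \eqref{sp1}, the chains in $\cS\setminus\{o\}$ contribute at most $C\|F\|_\X^p$ to $\|\tilde u_F\|^p$. The root contributes $\mu_o|Q^\circ|\,|J_0F|_{Q^\circ}^p$.

(c) Put $F_\gamma=F-u_F(\gamma)$. By \eqref{morrey}, \eqref{uF} and \eqref{poly1}, we have $|\partial^\alpha F_\gamma|\lesssim\delta_{Q_\gamma}^{m-|\alpha|}g_F(Q_\gamma^*)$ on $Q_\gamma$ for $|\alpha|\le m-1$. The Leibniz rule therefore gives
$$|\nabla^m(\theta_\gamma F_\gamma)|\le\theta_\gamma|\nabla^mF|+C\mu_\gamma\,g_F(Q_\gamma^*)\one_{Q_\gamma}.$$
By \eqref{pou} and \eqref{synth},
$$\Theta u_F=\theta_oJ_0F+\theta_oF_o-\sum_{\gamma\text{ leaf}}\theta_\gamma F_\gamma .$$
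The root and the leaves belong to $\cS$. Using \eqref{bump} for the first term, and \eqref{pou} once more, we conclude that
$$|\nabla^m\Theta u_F|\lesssim|J_0F|_{Q^\circ}\one_{Q^\circ}+|\nabla^mF|+\sum_{\gamma\in\cS}\mu_\gamma\,g_F(Q_\gamma^*)\one_{Q_\gamma}.$$
The last sum has $L^p$ norm at most $C\|F\|_\X$, by \eqref{sp2} and \eqref{sp1}.
\end{proof}

\subsection{Proof of the Extension Theorem}

Define a linear map $R:\X\to\X$ by
$$RF=\Theta\bigl(u_F-\Pi\tilde u_F\bigr).$$
By Lemma \ref{lem_est} and the bound for $\Pi$, we have $\|RF\|_\X\lesssim\mathcal E(F)$.

Next, $RF=F$ on $E$. Indeed, let $x\in E$, and let $\gamma$ be a leaf with $\theta_\gamma(x)\ne0$. Then $E\cap Q_\gamma=\{x\}$, so $\Lambda_{Q_\gamma}$ is evaluation at $x$. At $x$, the polynomial $u_F(\gamma)$ takes the value $F(x)$ by \eqref{uF}, while the polynomial $(\Pi\tilde u_F)(\gamma)\in K_\gamma$ vanishes. Hence $RF(x)=\theta_{Q^\circ}(x)F(x)=F(x)$, by \eqref{pou} and \eqref{synth}.

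Finally, $RF$ depends only on $F|_E$. Indeed, if $F|_E=0$, then $u_F\in Y$ by \eqref{uF}. So $\tilde u_F=u_F$ by \eqref{support}, and $RF=\Theta(u_F-\Pi u_F)=0$.

Consequently $T(F|_E)=RF$ is a well-defined linear map on $\X(E)$, and it has the required properties. \qed

\section{Passage to Arbitrary $E$}\label{sec_limit}

We now prove Theorem \ref{thm1}. If $\#E\le1$ we extend by a constant, so assume $\#E\ge2$. Choose finite sets $E_1\subset E_2\subset\dots\subset E$, each with at least two points, whose union is dense in $E$. (For finite $E$, take $E_k=E$.) Choose cubes $Q_k^\circ$ centered at the origin, with $E_k\subset\frac14Q_k^\circ$ and with radii $\rho_k\to\infty$. For $f\in\X(E)$, let $T_kf$ be the extension of $f|_{E_k}$ given by the Extension Theorem for $(E_k,Q_k^\circ)$.

For a fixed $P\in\cP$, we have $|Q_k^\circ|^{1/p}|P|_{Q_k^\circ}=O(\rho_k^{\,n/p-1})\to0$. Apply \eqref{goal} with any extension $F\in\X$ of $f$, let $k\to\infty$, and take the infimum over $F$. The result is
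\begin{equation}\label{limsup}
\limsup_{k\to\infty}\|T_kf\|_\X\le C\|f\|_{\X(E)}.
\end{equation}

Let $\X_0=\{F\in\X:J_0F=0\}$. By \eqref{morrey}, this is a Banach space under $\|\cdot\|_\X$, and point evaluations are continuous on it. It is reflexive, since $F\mapsto(\partial^\alpha F)_{|\alpha|=m}$ identifies it with a closed subspace of a finite product of copies of $L^p$. Fix a nonprincipal ultrafilter on the positive integers. Let $Gf\in\X_0$ be the weak limit, along this ultrafilter, of the bounded sequence $T_kf-J_0T_kf$. Then $G$ is linear, and $\|Gf\|_\X\le C\|f\|_{\X(E)}$ by \eqref{limsup}.

For $k\ge j$, the function $f-(T_kf-J_0T_kf)$ agrees on $E_j$ with a member of $\cP$. Since $\cP|_{E_j}$ is a closed subspace of $\R^{E_j}$, the same is true of $f-Gf$. Thus the sets
$$\{P\in\cP:P=f-Gf\text{ on }E_j\}\qquad(j\ge1)$$
form a decreasing sequence of nonempty affine subspaces of $\cP$. Such a sequence is eventually constant. So a single polynomial agrees with $f-Gf$ on every $E_j$, and hence on $E$ by continuity.

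Choose a linear right inverse $\iota:\cP|_E\to\cP$ of the restriction map, and put
$$Tf=Gf+\iota\bigl(f-(Gf)|_E\bigr).$$
Then $T$ is linear, $(Tf)|_E=f$, and $\|Tf\|_\X=\|Gf\|_\X\le C\|f\|_{\X(E)}$. This proves Theorem \ref{thm1}. \qed

\section{A Formula for the Trace Seminorm}\label{sec_formula}

In this section we prove Theorem \ref{thm2}. We may assume $2\le N<\infty$, since the trace seminorm vanishes when $N\le1$. Distances are now Euclidean.

\subsection{Whitney Cubes}

We recall the following from \cite[Chapter VI, \S1]{St}. The set $\R^n\setminus E$ is a union of closed dyadic cubes $Q$ with disjoint interiors, whose diameters $d_Q$ satisfy $d_Q\le\dist(Q,E)\le4d_Q$. Write $Q'\sim Q$ if two such cubes intersect. Then $\frac14d_Q\le d_{Q'}\le4d_Q$, and each $Q$ intersects at most $C$ cubes $Q'$. There is a smooth, locally finite partition of unity $(\phi_Q)$ on $\R^n\setminus E$, with $|\partial^\alpha\phi_Q|\lesssim d_Q^{-|\alpha|}$ for $|\alpha|\le m$, such that $\phi_{Q'}$ vanishes on $Q$ unless $Q'\sim Q$.

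For each Whitney cube put
$$E_Q=\{x\in E:\dist(x,Q)\le30d_Q\},\qquad Z_Q=\{x\in E:\dist(x,Q)\le200d_Q\}.$$
Order $E$ in any way, and let $y_Q$ be the first point of $E_Q$. Call $Q$ \emph{split} if $\diam Z_Q\ge d_Q$.

\begin{lem}\label{lem_split}
At most $CN$ Whitney cubes are split. If $Q$ is not split and $Q'\sim Q$, then $y_{Q'}=y_Q$.
\end{lem}

\begin{proof}
For $k\in\Z$ choose a maximal subset $E^k\subset E$ with mutual distances at least $2^{-k}$, in such a way that $E^k\subset E^{k+1}$. Let $Q$ be split, and take $k$ with $d_Q/8<2^{-k}\le d_Q/4$. Every point of $E$ is within $d_Q/4$ of $E^k$, so $E^k$ contains two distinct points within $201d_Q$ of $Q$. Their distance is at most $403d_Q<2^{12-k}$. Hence one of them, say $x$, lies in $E^k\setminus E^{k-12}$; we assign $Q$ to $x$. A given $x$ allows at most $12$ values of $k$, and for each value boundedly many cubes $Q$. This proves the first assertion.

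Suppose $Q$ is not split, and let $Q'\sim Q$. Every point of $Z_Q$ is within $5d_Q$ of $Q$, and therefore within $6d_Q\le24d_{Q'}$ of $Q'$. Every point of $E_{Q'}$ is within $31d_{Q'}\le124d_Q$ of $Q$. Thus $E_{Q'}=Z_Q$. This applies also to $Q'=Q$, and so $E_{Q'}=E_Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $T$ be as in Theorem \ref{thm1}. Given $f\in\X(E)$, put $F=Tf$ and $P_Q=J_{y_Q}F$, and define
$$\Xi(f)=\sum_Q\sum_{Q'\sim Q}|Q|\,|P_{Q'}-P_Q|_Q^p .$$
By Lemma \ref{lem_split}, all but at most $CN$ of the terms vanish identically in $f$. Each $P_Q$ is linear in $f$. Taking coordinates in an orthonormal basis for $|\cdot|_Q$, we see that each remaining term is comparable to a sum of $D$ terms $|\xi(f)|^p$ with $\xi$ linear. So it suffices to show that $\Xi(f)\simeq\|f\|_{\X(E)}^p$.

For $Q'\sim Q$, the points $y_Q$ and $y_{Q'}$ lie in $CQ$. By \eqref{morrey},
$$|P_{Q'}-P_Q|_Q\lesssim g_F(CQ)\le\inf_Q\bigl(\cM(|\nabla^mF|^r)\bigr)^{1/r}.$$
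The Whitney cubes have disjoint interiors, so the maximal theorem in $L^{p/r}$ yields $\Xi(f)\lesssim\|F\|_\X^p\lesssim\|f\|_{\X(E)}^p$.

Conversely, let $\widetilde F=\sum_Q\phi_QP_Q$ off $E$, and $\widetilde F=f$ on $E$. Sufficiently near a point $x\in E$, only cubes with $E_Q=\{x\}$ contribute, and so $\widetilde F=J_xF$ there. Thus $\widetilde F$ is a smooth extension of $f$. On a Whitney cube $Q$ we have $\widetilde F-P_Q=\sum_{Q'\sim Q}\phi_{Q'}(P_{Q'}-P_Q)$. By \eqref{poly1} and the Leibniz rule,
$$|\nabla^m\widetilde F|\lesssim\sum_{Q'\sim Q}|P_{Q'}-P_Q|_Q\qquad\text{on }Q.$$
Integrating $p$-th powers and summing over $Q$, we obtain $\|f\|_{\X(E)}^p\le\|\widetilde F\|_\X^p\lesssim\Xi(f)$. \qed

\subsection{Epilogue}

Working with chains removes the problem of consistency between neighboring cubes, at the cost of a very large tree. Its size does not affect the estimates, because by Lemma \ref{lem_weights} the chains that end in one cube have bounded total weight. It does affect computation, since the number of chains is not bounded in terms of $\#E$. For operators of assisted bounded depth, and for efficient algorithms, the reader should turn to \cite{FIL,FIL2}.

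\end{document}
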